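\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\UU}{\mathcal U}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\title{Exact Stability Regions of Fork-Join Systems\\ with Redundancy and Heterogeneous Servers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a fork-join system with redundancy, a job sends tasks to several stations and leaves once a prescribed number of them are done. For the $(n,k)$ system, in which every job uses all $n$ stations and needs $k$ tasks, Gao, Iravani and Perry gave sufficient conditions for a capacity-allocation policy to attain the maximal stability region. We find the stability region itself, and we allow any number of job classes, each with its own set of stations and its own $k$.

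With exponential tasks, a static allocation is stable if and only if every set of stations has more capacity than the load that cannot avoid it. The same formula gives the exact threshold of every regular dynamic policy, meaning one under which the capacity of a set of stations converges as that set falls behind the others. In particular, the design criterion of Gao et al.\ is necessary, and an asymptotic form of their control criterion is necessary and sufficient among regular policies that can empty the system. No computable criterion covers all dynamic policies: we prove that maximality is undecidable for policies given by finite tables. For non-exponential tasks, the static condition remains sufficient under NWUE and necessary under NBUE service times.
\end{abstract}

\section{Introduction}

We study fork-join systems with redundancy (FJR). A job is broken into tasks that wait at different first-come-first-served (FCFS) stations. When enough of its tasks have been completed, the job leaves and its other tasks are cancelled. In the $(n,k)$ system each job sends a task to all $n$ stations and needs $k$ completions. In the $(n,d,k)$ system it sends tasks to only $d$ of them. Both are standard models of coded storage and replicated computation \citep{JLS}.

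\paragraph{Heterogeneity.} Servers differ in speed, and jobs differ in which servers hold their data and in how many answers they need. We therefore let a job of class $c$ use an arbitrary set $S_c$ of stations and require $k_c$ completions.

\paragraph{Dynamic capacity allocation.} A total capacity, normalized to $1$, is divided among the stations. A static policy divides it once. A dynamic policy may divide it anew in every state.

\subsection{Stability of FJR Systems}

\citet{GIP} consider the $(n,k)$ system with Poisson arrivals of rate $\la$ and exponential tasks. They prove that it can be stabilized exactly when $\rho=k\la<1$, and call a policy \emph{maximal} if it is stable for every $\rho<1$. They show that a static policy is maximal if no server has capacity above $1/k$. They also show that a dynamic policy is maximal if, for each $j<k$, the $j$ shortest queues never receive more than $j/k$.

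These conditions are sufficient ones. They do not give the load that a non-maximal policy can carry, and they rely on a projection that needs every job to visit every station. The natural goal is a necessary and sufficient stability condition for a given policy in a general FJR system. We obtain one for all static policies and a broad class of dynamic policies, and show that no computable one exists for all dynamic policies.

\subsection{Contributions}

Let $p_c$ be the probability of class $c$. For a set $U$ of stations, put
\begin{equation}\label{eq:f}
r_c(U):=(k_c-|S_c\setminus U|)^+,\qquad f(U):=\sum_c p_c\,r_c(U).
\end{equation}
A class-$c$ job needs at least $r_c(U)$ completions inside $U$, however fast the other stations are.

\begin{enumerate}
\item \textbf{\emph{Static allocation.}} Capacities $\mu_1,\dots,\mu_n$ are stable if and only if $\la f(U)<\sum_{i\in U}\mu_i$ whenever $f(U)>0$ (Theorem~\ref{thm:static}). For the $(n,k)$ system with $\mu_1\ge\dots\ge\mu_n$, this reads
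\begin{equation}\label{eq:nk}
\la<\min_{0\le j\le k-1}\frac{\mu_{j+1}+\dots+\mu_n}{k-j}.
\end{equation}
\item \textbf{\emph{Dynamic allocation.}} We give a lower bound on the stability threshold of every policy that can empty the system, and prove that it is exact for regular policies (Theorem~\ref{thm:main}). This characterizes the maximal regular policies (Theorem~\ref{thm:dynamic}).
\item \textbf{\emph{Unrestricted policies.}} Maximality of a policy given by a finite table is undecidable, already in the $(13,13)$ system (Theorem~\ref{thm:undecidable}).
\item \textbf{\emph{Non-exponential tasks.}} The static condition is sufficient for NWUE and necessary for NBUE service times. For strictly NBUE task sizes, such as Erlang, the only maximal $(n,k)$ design uses $k$ equal servers (Theorem~\ref{thm:general}).
\end{enumerate}

\subsection{Notation}

Let $N:=\{1,\dots,n\}$. For $\bm x\in\mathbb R^n$ and $U\subseteq N$, write $x(U):=\sum_{i\in U}x_i$ and $\|\bm x\|:=\max_i|x_i|$. The probability simplex in $\mathbb R^n$ is $\Delta^n$, and $\bm e:=(1,\dots,1)$.

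\subsection{Organization}

Related work is discussed in \S\ref{s:lit} and the model is set up in \S\ref{s:model}. The main theorem is stated in \S\ref{s:main}, and applied to static policies in \S\ref{s:static} and to dynamic policies in \S\ref{s:dynamic}. A summary follows in \S\ref{s:summary}. The longer proofs are in \S\ref{s:proofs}.

\section{Literature Review}\label{s:lit}

\paragraph{FJR systems.} The closest work is \citet{GIP}, from which we take the capacity-allocation model and the notion of maximality. When $k_c=1$ for all classes, the static exponential system has a product-form stationary distribution, which yields its stability condition for arbitrary sets $S_c$; see \citet{Gardner}, \citet{BC} and the survey by \citet{Anton}. For general $k_c$, with identical servers and uniformly chosen sets $S_c$, \citet{SS} observe that the system is stable under subcritical load, by a fluid argument in the manner of \citet{FC}. Theorem~\ref{thm:static} contains the stability conditions of both cases. We know of no earlier exact condition for heterogeneous servers with $1<k_c<|S_c|$.

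For general task sizes, \citet{Stolyar} characterizes the threshold of the symmetric system implicitly, and \citet{Mendelson} bounds it from below when $k=1$. \citet{KR} and \citet{RB} compare degrees of replication for $k=1$ under new-better-than-used and new-worse-than-used assumptions. Theorem~\ref{thm:general} builds on their idea that aging determines whether cancellation wastes capacity.

\paragraph{State-dependent capacity.} \citet{BJL} give sharp stability conditions for parallel queues whose service rates are monotone and have uniform limits. Our regularity assumption is similar in spirit but requires no monotonicity. Partial-sum conditions like \eqref{eq:nk} also govern rank-based diffusions \citep{PP}. Lyapunov functions that weight work by its age are familiar from switch scheduling \citep{MMAW}. Counter machines were used to prove undecidability of stability in other queueing models by \citet{Gamarnik} and \citet{GK}. Our reduction adapts that approach, together with a restart device from the study of mortality problems \citep{BBKPT}.

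\section{The Model}\label{s:model}

Jobs arrive as a Poisson process of rate $\la>0$. Their classes are i.i.d.\ and take finitely many values. Class $c$ has probability $p_c\ge p_{\min}>0$, a set $S_c\subseteq N$, and a threshold $1\le k_c\le|S_c|$. Every station belongs to some $S_c$. A class-$c$ job places one task in the FCFS queue of each station in $S_c$. When $k_c$ of these tasks are complete, the job departs and the others are removed. Except in \S\ref{s:nonexp}, task sizes are independent exponential variables with mean $1$.

\subsection{A CTMC Representation}

Number the jobs in order of arrival. Let $c_j$ be the class of job $j$ and $A(t)$ the index of the latest arrival. Let $P_i(t)$ be the index of the job at the head of queue $i$, with $P_i(t):=A(t)+1$ if that queue is empty. Each $P_i$ is nondecreasing. The \emph{lag} of station $i$ is
\[
Q_i(t):=A(t)+1-P_i(t).
\]
In the $(n,k)$ system the lag is the queue length.

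Let $U_j(t):=\{i:P_i(t)\le j\}$ be the set of stations that have not passed job $j$. It increases with $j$. Let $R_j(t)$ be the number of completions that job $j$ still needs, so that $R_j=0$ after its departure and $R_j=k_{c_j}$ before its arrival. Finally, let $\UU$ be the family of sets $U\subseteq N$ such that every $i\in U$ lies in some $S_c$ with $r_c(U)>0$. It contains $\varnothing$ and $N$. In the $(n,k)$ system, its nonempty members are the sets with $|N\setminus U|<k$.

\begin{lemma}\label{lem:structure}
\emph{(i)} At all times, $R_j=r_{c_j}(U_j)$ and $U_j\in\UU$ for every $j$.

\emph{(ii)} If $U'\subseteq U$, $i\in S_c\cap(U\setminus U')$ and $r_c(U)>0$, then $r_c(U)\ge r_c(U')+1$.
\end{lemma}

\begin{proof}
If job $j$ is present, its task at $i\in S_{c_j}$ is complete exactly when $P_i>j$. If it has departed, the $k_{c_j}$ stations that completed its tasks all have $P_i>j$. If it has not arrived, $U_j=N$. In each case $R_j=r_{c_j}(U_j)$.

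Now let $j\le A$ and $i\in U_j$. Job $P_i$ is present and has a task at $i$, so its class $c$ satisfies $i\in S_c$ and $r_c(U_j)\ge r_c(U_{P_i})>0$. Hence $U_j\in\UU$. Part (ii) holds because $|S_c\setminus U'|\ge|S_c\setminus U|+1$.
\end{proof}

By Lemma~\ref{lem:structure}, the vector $\bm Q$ and the classes of the last $\|\bm Q\|$ arrivals determine the contents of all queues. We take them as the state. The state space consists of all states that can be produced from the empty one by finitely many arrivals and task completions. Only finitely many states have $\|\bm Q\|$ below a given bound.

For $\bm q\in\mathbb R^n_+$, define
\begin{equation}\label{eq:F}
F(\bm q):=\int_0^\infty f(\{i:q_i>s\})\,ds=\sum_c p_c\cdot\big(\text{sum of the $k_c$ smallest $q_i$, $i\in S_c$}\big).
\end{equation}
The nonempty sets $U_j$ with $j\le A$ are the level sets of $\bm Q$, and $f\ge p_{\min}$ on $\UU\setminus\{\varnothing\}$. Therefore, for any $\bm\gamma\in\Delta^n$,
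\begin{equation}\label{eq:layer}
\bm\gamma\cdot\bm Q=\sum_{j\le A}\gamma(U_j),\qquad F(\bm Q)=\sum_{j\le A}f(U_j)\ge p_{\min}\|\bm Q\|.
\end{equation}

\subsection{Policies and the Traffic Intensity}

A \emph{policy} $\pi$ assigns capacities $\bm\gamma=\bm\gamma^\pi(x)\in\Delta^n$ to each state $x$. A nonempty queue $i$ then completes a task at rate $\gamma_i$, and the state is a continuous-time Markov chain (CTMC).

The policy is \emph{stable} if the empty state is positive recurrent and is reached w.p.1 from every state. For an irreducible chain this is ordinary positive recurrence. The policy is \emph{clearing} if the empty state is accessible from every state. This property does not depend on $\la$ and is necessary for stability. It holds if, in every nonempty state, some nonempty queue has positive capacity.

Put $\kappa:=f(N)=\sum_cp_ck_c$ and $\rho:=\kappa\la$. A policy is \emph{maximal} if it is stable for all $\rho\in(0,1)$. The next lemma, with $U=N$, shows that no policy is stable for $\rho\ge1$.

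\begin{lemma}\label{lem:necessary}
If $\pi$ is stable and $f(U)>0$, then $\la f(U)<\bar\gamma:=\sup_x\sum_{i\in U}\gamma^\pi_i(x)$.
\end{lemma}

\begin{proof}
Start empty, and let $p_0>0$ be the long-run fraction of time that the system is empty. At any time when it is empty, each past job $j$ has had at least $r_{c_j}(U)$ completions in $U$. The long-run rate of completions in $U$ is at most $(1-p_0)\bar\gamma$. By the strong law, $0<\la f(U)\le(1-p_0)\bar\gamma$.
\end{proof}

\section{The Stability Threshold}\label{s:main}

For a policy $\pi$, define
\[
\la_\pi:=\liminf_{\|\bm Q\|\to\infty}\frac{\bm\gamma\cdot\bm Q}{F(\bm Q)},
\]
where the limit is taken over states. The \emph{gap} of a nonempty set $U$ in a given state is $\min_{i\in U}Q_i-\max_{i\notin U}Q_i$, with an empty maximum read as $0$.

\begin{definition}
A policy is \emph{regular} with \emph{profile} $g:\UU\to[0,1]$, $g(\varnothing)=0$, if for each $\eps>0$ there is an $L$ such that $|\gamma(U)-g(U)|\le\eps$ for every nonempty $U\in\UU$ and every state in which the gap of $U$ is at least $L$.
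\end{definition}

Regularity concerns only the total capacity given to a set that is far behind. The profile need not be additive or symmetric. Static policies are regular; further examples are given in \S\ref{s:dynamic}.

\begin{theorem}\label{thm:main}
\emph{(i)} Every clearing policy $\pi$ is stable for $\la<\la_\pi$.

\emph{(ii)} If $\pi$ is regular with profile $g$, then
\[
\la_\pi=\min_{\varnothing\ne U\in\UU}\frac{g(U)}{f(U)},
\]
and $\pi$ is unstable for $\la>\la_\pi$. In fact, from some initial state, $\liminf_{t\to\infty}\|\bm Q(t)\|/t>0$ with positive probability.
\end{theorem}

The proof is in \S\ref{p:stable} and \S\ref{p:unstable}. The difficulty in (ii) is that an overloaded set $U$ is limited to capacity $g(U)$ only while it lags, and the policy may rescue it once other stations fall equally far behind. We exhibit a set that stays behind forever.

\section{Maximal Static Policies}\label{s:static}

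\subsection{The Exact Region}

\begin{theorem}\label{thm:static}
The static policy $\bm\mu\in\Delta^n$ is stable if and only if
\begin{equation}\label{eq:cut}
\la f(U)<\mu(U)\quad\text{for all $U\subseteq N$ with $f(U)>0$}.
\end{equation}
It is maximal if and only if $\mu(U)\ge f(U)/\kappa$ for all $U$. A maximal static policy always exists.
\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{lem:necessary}. Suppose that \eqref{eq:cut} holds. In a nonempty state, the nonempty queues form a nonempty member of $\UU$, which has positive capacity. So the policy is clearing. It is regular with profile $g(U)=\mu(U)$, and Theorem~\ref{thm:main} gives stability. The maximality criterion follows by letting $\la\uparrow1/\kappa$. Since $r_c(U)\le k_c|S_c\cap U|/|S_c|$, the criterion is met by $\mu_i=\kappa^{-1}\sum_{c:\,i\in S_c}p_ck_c/|S_c|$.
\end{proof}

\begin{corollary}\label{cor:ndk}
Let $\mu_1\ge\dots\ge\mu_n$ and $m_j:=\mu_1+\dots+\mu_j$, with $m_0:=0$.

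\emph{(i)} The $(n,k)$ system is stable if and only if \eqref{eq:nk} holds. The policy is maximal if and only if $\mu_1\le1/k$.

\emph{(ii)} In the $(n,d,k)$ system with a uniformly chosen set of $d$ stations, let $H_j$ be the hypergeometric number of chosen stations among $1,\dots,j$. The system is stable if and only if $\la\E(k-H_j)^+<1-m_j$ for each $j\ge0$ with $\E(k-H_j)^+>0$. The policy is maximal if and only if $m_j\le\E\min(H_j,k)/k$ for all $j$.
\end{corollary}

\begin{proof}
If $|N\setminus U|=j$, then $f(U)=\E(k-H_j)^+$, and the least value of $\mu(U)$ over such sets is $1-m_j$. This gives (ii). When $d=n$ we have $H_j=j$. The inequalities $m_j\le\min(j,k)/k$ then all follow from the first.
\end{proof}

For example, the $(3,2)$ system with $\bm\mu=(0.6,0.2,0.2)$ is stable exactly for $\rho<0.8$.

\subsection{Non-Exponential Tasks}\label{s:nonexp}

In this subsection capacities are static. Service times are independent, and those at station $i$ are distributed as $\xi_i$, which is positive and has a continuous distribution with finite mean $1/\mu_i$. Interarrival times are i.i.d.\ with mean $1/\la$ and unbounded support. Stability means that, from any initial workloads, the number of arrivals until one finds the system empty has finite mean.

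Recall that $\xi$ is \emph{new worse than used in expectation} (NWUE) if $\E(\xi-t)^+\ge\PP(\xi>t)\,\E\xi$ for all $t\ge0$. It is \emph{new better than used in expectation} (NBUE) if the reverse inequality holds.

\begin{theorem}\label{thm:general}
\emph{(i)} If every $\xi_i$ is NWUE, or if $k_c=|S_c|$ for every $c$, then \eqref{eq:cut} is sufficient for stability.

\emph{(ii)} If every $\xi_i$ is NBUE, then \eqref{eq:cut} is necessary for stability.

\emph{(iii)} In the $(n,k)$ system, let task sizes be distributed as a continuous variable $X>0$ with $\E X=1$ and $\E(X-t)^+<\PP(X>t)$ for all $t>0$. Then $\bm\mu\in\Delta^n$ is maximal if and only if it gives $1/k$ to $k$ stations and nothing to the rest. (Stations of zero capacity are deleted.)
\end{theorem}

The proof is in \S\ref{p:general}. Thus the freedom in design that redundancy provides for exponential tasks persists for NWUE tasks. It disappears for Erlang tasks with two or more phases.

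\section{Maximal Dynamic Policies}\label{s:dynamic}

\begin{theorem}\label{thm:dynamic}
\emph{(i)} A clearing policy is maximal if $\bm\gamma\cdot\bm Q\ge F(\bm Q)/\kappa-o(\|\bm Q\|)$ as $\|\bm Q\|\to\infty$.

\emph{(ii)} A regular policy with profile $g$ is maximal if and only if it is clearing and $g(U)\ge f(U)/\kappa$ for all $U\in\UU$.
\end{theorem}

\begin{proof}
In (i), \eqref{eq:layer} gives $\la_\pi\ge1/\kappa$. Both parts now follow from Theorem~\ref{thm:main}.
\end{proof}

In the $(n,k)$ system, the control criterion of \citet{GIP} implies that $\gamma(U_j)\ge f(U_j)/k$ for every $j$, and summing over $j$ gives the hypothesis of (i). That hypothesis is strictly weaker. In the $(3,3)$ system, it holds for the policy that serves the shortest queue of at least average length. At $\bm Q=(0,5,6)$, this policy gives all capacity to the two shortest queues and so violates their criterion.

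For the $(n,k)$ system, the inequalities in (ii) say that, for each $j<k$, the $j$ shortest queues receive at most $j/k$ in the limit as their distance from the other queues grows.

\begin{example}[rank-based policies]
In the $(n,k)$ system, give a fixed capacity $w_l$ to the $l$th shortest queue. The profile is $g(U)=w_{j+1}+\dots+w_n$, where $j=|N\setminus U|$. The threshold is $\min_{0\le j<k}(w_{j+1}+\dots+w_n)/(k-j)$, and the policy is clearing when this number is positive. For these policies, the control criterion of \citet{GIP} is therefore necessary as it stands.
\end{example}

\begin{example}[partially flexible servers]
Suppose that server $l$ has capacity $\nu_l$ and can work only at stations in a nonempty set $N_l$, and that capacities at a station add. Send each server to a station of largest lag in $N_l$. This policy is regular, with $g(U)=\sum_{l:\,N_l\cap U\ne\varnothing}\nu_l$, and it is clearing if $g>0$ on $\UU\setminus\{\varnothing\}$. Every assignment of servers satisfies $\gamma(U)\le g(U)$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:necessary}, the policy is stable exactly when $\la f(U)<g(U)$ for all nonempty $U\in\UU$, and no assignment rule has a larger region.
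\end{example}

\paragraph{Beyond regular policies.} Without regularity, $\la_\pi$ need not be the threshold. In the $(2,2)$ system, serving the shortest nonempty queue has $\la_\pi=0$. Yet this policy is maximal, because $Q_1+Q_2$ is then an $M/M/1$ queue with arrivals in pairs.

No computable criterion can close this gap. Call a policy \emph{tabular} if $\bm\gamma$ is a rational vector read from a finite table, indexed by the signs of the differences $Q_i-Q_l$ and by their residues modulo a given integer.

\begin{theorem}\label{thm:undecidable}
No algorithm decides whether a given tabular policy for the $(13,13)$ system is maximal. This remains true for clearing policies that are known either to be maximal or to make the empty state transient at $\rho=1/2$.
\end{theorem}

The proof is in \S\ref{p:undecidable}.

\section{Summary and Future Research}\label{s:summary}

For exponential tasks, the set function $f$ determines the stability region of every static policy. Together with the profile, it determines the threshold of every clearing regular policy. Maximality of unrestricted policies is undecidable.

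Two questions remain. We have not classified regular policies at the critical rate $\la=\la_\pi$, except where Lemma~\ref{lem:necessary} applies; this does not affect maximality. For non-exponential tasks we have one-sided conditions and the exact design result of Theorem~\ref{thm:general}(iii), but no formula for the threshold.

\section{Remaining Proofs}\label{s:proofs}

\subsection{Proof of Theorem~\ref{thm:main}(i)}\label{p:stable}

Fix an initial state and $\la<\la'<\la_\pi$. Outside finitely many states, $\bm\gamma\cdot\bm Q\ge\la'F(\bm Q)$. Hence $\bm\gamma\cdot\bm Q\ge\la'F(\bm Q)-C$ in all states, for some constant $C$. Let
\[
V:=\sum_{j\le A}(A+1-j)R_j .
\]
An arrival of class $c$ raises $V$ by $k_c+\sum_{j\le A}R_j$. A completion at station $i$ lowers $R_{P_i}$ by one, and hence lowers $V$ by $Q_i$. The generator $\mathcal G$ therefore satisfies
\begin{equation}\label{eq:gen}
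\mathcal GV=\la\kappa+\la\sum_{j\le A}R_j-\bm\gamma\cdot\bm Q .
\end{equation}

We compare $\sum_{j\le A}R_j$ with $F(\bm Q)$. Extend the class sequence into the infinite past by i.i.d.\ classes, placed before the $\|\bm Q(0)\|$ classes recorded in the initial state. For $\eps>0$, put
\[
\Xi(t):=\max_{U\subseteq N}\ \sup_{m\ge0}\Big(\Big|\sum_{j=A(t)-m+1}^{A(t)}\big(r_{c_j}(U)-f(U)\big)\Big|-\eps m\Big)\ge0 .
\]
Given the arrival times, all but $\|\bm Q(0)\|$ of the classes are i.i.d. Replacing the exceptional ones changes each sum by at most $n\|\bm Q(0)\|$. For a sum $\Sigma_m$ of $m$ bounded centered i.i.d.\ terms, Hoeffding's inequality gives $\sum_m\E(|\Sigma_m|-\eps m)^+<\infty$. It follows that $\sup_t\E\,\Xi(t)<\infty$.

The last $\|\bm Q\|$ indices split into at most $n$ intervals on which $U_j$ is constant, and $U_j=\varnothing$ for earlier indices. A sum over one such interval is a difference of two of the sums in $\Xi$, each with $m\le\|\bm Q\|$. By Lemma~\ref{lem:structure} and \eqref{eq:layer},
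\[
\sum_{j\le A}R_j\le F(\bm Q)+2n\big(\eps\|\bm Q\|+\Xi\big).
\]
Choose $\eps$ so that $\delta:=(\la'-\la)p_{\min}-2n\la\eps>0$. Then \eqref{eq:gen} gives
\[
\mathcal GV\le-\delta\|\bm Q\|+2n\la\,\Xi+C+\la\kappa .
\]
Dynkin's formula applies, since the jump rates are bounded and $V$ is at most quadratic in the number of arrivals. As $V\ge0$,
\begin{equation}\label{eq:average}
\limsup_{T\to\infty}\frac1T\int_0^T\E\|\bm Q(t)\|\,dt<\infty\quad\text{from every initial state.}
\end{equation}

So far we have not used that $\pi$ is clearing. Suppose now that it is. On the event that the empty state is never reached, every state is visited only finitely often, so $\|\bm Q(t)\|\to\infty$. By \eqref{eq:average} and Fatou's lemma, this event is null. The empty state is therefore recurrent and is reached from every state. If it were null recurrent, the chain started there would satisfy $\|\bm Q(t)\|\to\infty$ in probability, again contradicting \eqref{eq:average}. \qed

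\subsection{Proof of Theorem~\ref{thm:main}(ii)}\label{p:unstable}

Let $\la_g:=\min_{\varnothing\ne U\in\UU}g(U)/f(U)$. Fix $\eps>0$ and the corresponding $L$. For nonempty $U$, the number of $j\le A$ with $U_j=U$ is the positive part of the gap of $U$. At most $n$ nonempty sets occur in a given state. Thus every finite set $J$ of indices not exceeding $A$ satisfies
\begin{equation}\label{eq:profile}
\sum_{j\in J}|\gamma(U_j)-g(U_j)|\le nL+\eps|J| .
\end{equation}
With \eqref{eq:layer}, this gives $\bm\gamma\cdot\bm Q\ge\la_gF(\bm Q)-nL-\eps\|\bm Q\|$. Since $\eps$ is arbitrary, $\la_\pi\ge\la_g$.

We prove linear growth for every $\la>\la_g$. Linear growth is incompatible with \eqref{eq:average}, so this also shows that $\la_\pi=\la_g$.

\paragraph{Step 1: The lagging set.} The function $\theta\mapsto\min_{U\in\UU}(g(U)-\theta f(U))$ is a minimum of finitely many affine functions, and is negative for $\theta>\la_g$. Hence there are $\la_g<\alpha<\beta<\la$ and a nonempty $B\in\UU$ that attains the minimum throughout $[\alpha,\beta]$. That is,
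\begin{equation}\label{eq:B}
g(B)-g(U)\le\theta\big(f(B)-f(U)\big)\quad\text{for all }U\in\UU,\ \theta\in[\alpha,\beta].
\end{equation}
Put $\eta:=(\beta-\alpha)/4$, $\bar\theta:=(\alpha+\beta)/2$ and $R^*_j:=r_{c_j}(B)$. Below, $M$ is large in terms of $\eps$, and $C$ denotes constants that depend on neither $\eps$ nor $M$.

Start the process at time $M$ from the following random state. Jobs $1,\dots,\lfloor\la M\rfloor$ have arrived, with i.i.d.\ classes. The stations outside $B$ have completed tasks until their queues are empty, and those in $B$ have completed none. Then $R_j(M)=R_j^*$ for $j\le A(M)$. We include the entire class sequence in the initial $\sigma$-field. Define
\[
\tau:=\inf\Big\{t\ge M:\ \max_{i\in B}P_i(t)\ge(\alpha+\eta)t,\ \text{ or }\ \min_{i\notin B}P_i(t)\le(\beta-\eta)t,\ \text{ or }\ A(t)\le\beta t\Big\},
\]
where the second condition is absent if $B=N$. On $\{\tau=\infty\}$, we have $Q_i(t)\ge3\eta t$ for all $i\in B$ and $t\ge M$. It therefore suffices to show that $\PP(\tau=\infty)>0$, for the same is then true from some deterministic initial state.

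Let $\mathcal E$ be the event that, for all $t\ge M$, we have $A(t)>\beta t$ and
\begin{equation}\label{eq:lln}
\big|\,|\{j\in J:c_j=c\}|-p_c|J|\,\big|\le\eps t
\end{equation}
for every class $c$ and every integer interval $J\subseteq[1,\beta t]$. By the strong law, $\PP(\mathcal E)\to1$ as $M\to\infty$.

\paragraph{Step 2: A potential and its drift.} Let
\[
\Phi(t):=\sum_{j\ge1}(j-\alpha t)^+\big(R^*_j-R_j(t)\big)^++\sum_{j\ge1}(\beta t-j)^+\big(R_j(t)-R^*_j\big)^+ .
\]
Jobs that have not yet arrived at time $M$ have $j>\beta M$ and $R_j\ge R_j^*$, so $\Phi(M)=0$.

For $t<\tau$, we have $U_j\subseteq B$ when $j\le\bar\theta t$, and $U_j\supseteq B$ when $j>\bar\theta t$. So $R_j\le R_j^*$ in the first range and $R_j\ge R_j^*$ in the second. The jumps of $\Phi$ are as follows.
\begin{itemize}
\item An arrival changes no $R_j$.
\item A completion at $i\in B$ concerns job $P_i<\bar\theta t$, and raises $\Phi$ by $(P_i-\alpha t)^+$.
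\item A completion at $i\notin B$ concerns job $j=P_i>\bar\theta t$, for which $R_j\ge R^*_j+1$ by Lemma~\ref{lem:structure}(ii). It lowers $\Phi$ by $(\beta t-P_i)^+$.
\end{itemize}
All stations in $B$ are busy, and an empty station has $P_i>\beta t$. Hence
\[
\Phi(t\wedge\tau)=\int_M^{t\wedge\tau}b(s)\,ds+\mathcal N(t),
\]
where $\mathcal N$ is a martingale with $\mathcal N(M)=0$ and
\begin{align*}
b(t)={}&\sum_{i\in B}\gamma_i(P_i-\alpha t)^+-\sum_{i\notin B}\gamma_i(\beta t-P_i)^+\\
&-\alpha\sum_{\alpha t<j\le\bar\theta t}(R^*_j-R_j)+\beta\sum_{\bar\theta t<j<\beta t}(R_j-R_j^*).
\end{align*}
For $i\in B$, the number $(P_i-\alpha t)^+$ is within $1$ of the number of $j\in(\alpha t,\bar\theta t]$ with $i\notin U_j$. For $i\notin B$, the number $(\beta t-P_i)^+$ is within $1$ of the number of $j\in(\bar\theta t,\beta t)$ with $i\in U_j$. Set $\theta_j:=\alpha$ for $j\le\bar\theta t$ and $\theta_j:=\beta$ otherwise. Then
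\begin{equation}\label{eq:drift}
b(t)\le1+\sum_{\alpha t<j<\beta t}\Big[\gamma(B)-\gamma(U_j)-\theta_j\big(r_{c_j}(B)-r_{c_j}(U_j)\big)\Big].
\end{equation}

In \eqref{eq:drift}, replace $\gamma$ by $g$ and $r_{c_j}$ by $f$. Every term becomes nonpositive, by \eqref{eq:B}. The first replacement costs at most $C\eps t$, by \eqref{eq:profile} and because the gap of $B$ is at least $2\eta M\ge L$. On $\mathcal E$, the second also costs at most $C\eps t$. To see this, apply \eqref{eq:lln} on each of the at most $n+2$ intervals where $(U_j,\theta_j)$ is constant. Thus $b(t)\le C\eps t$ on $\mathcal E$ for $t<\tau$.

\paragraph{Step 3: The martingale.} Up to $\tau$, a jump of $\Phi$ at time $t$ has size at most $\eta t$, and jumps occur at rate at most $1$. So $\E\,\mathcal N(t)^2\le\eta^2t^3$. Doob's inequality on the intervals $[2^lM,2^{l+1}M]$ gives
\[
\PP\big(|\mathcal N(t)|>\eps t^2\text{ for some }t\ge M\big)\le\sum_{l\ge0}\frac{8\eta^2}{\eps^22^lM}=\frac{16\eta^2}{\eps^2M}.
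\]
Consequently, there is an event $\mathcal E'\subseteq\mathcal E$, with probability tending to $1$ as $M\to\infty$, on which
\begin{equation}\label{eq:upper}
\tau<\infty\quad\text{implies}\quad\Phi(\tau)\le C\eps\tau^2 .
\end{equation}

\paragraph{Step 4: The separation persists.} Suppose that $\mathcal E'$ occurs and $\tau<\infty$. For $i\notin B$ we have $P_i(\tau)\ge(\beta-\eta)\tau$. This follows from the monotonicity of $P_i$, or from the initial condition if $\tau=M$. There are two cases.

\emph{Case 1: $P_i(\tau)\ge(\alpha+\eta)\tau$ for some $i\in B$.} Let $J$ consist of the integers in $[(\alpha+\eta/2)\tau,(\alpha+\eta)\tau)$. Then $U_j\subseteq B\setminus\{i\}$ for $j\in J$. Since $B\in\UU$, some class $c$ has $i\in S_c$ and $r_c(B)>0$. By Lemma~\ref{lem:structure}(ii), each $j\in J$ of class $c$ has $R^*_j-R_j\ge1$.

\emph{Case 2: Case 1 fails, and $P_i(\tau)\le(\beta-\eta)\tau$ for some $i\notin B$.} Let $J$ consist of the integers in $[(\beta-\eta)\tau,(\beta-\eta/2)\tau)$, and let $j_0:=\min J$. Then $U_j\supseteq U_{j_0}\supseteq B\cup\{i\}$ for $j\in J$. Since $U_{j_0}\in\UU$, some class $c$ has $i\in S_c$ and $r_c(U_{j_0})>0$. By Lemma~\ref{lem:structure}(ii), each $j\in J$ of class $c$ has $R_j-R_j^*\ge1$.

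In either case, every $j\in J$ of class $c$ contributes at least $\eta\tau/2$ to $\Phi(\tau)$. By \eqref{eq:lln},
\[
\Phi(\tau)\ge\frac{\eta\tau}2\Big(p_{\min}\Big(\frac{\eta\tau}2-1\Big)-\eps\tau\Big).
\]
For small $\eps$ and large $M$, this contradicts \eqref{eq:upper}. Hence $\tau=\infty$ on $\mathcal E'$. \qed

\subsection{Proof of Theorem~\ref{thm:general}}\label{p:general}

Let $\bm w$ be the workload vector seen by an arrival: $w_i$ is the time that station $i$ needs to empty if no more jobs come. Under FCFS, later jobs do not affect earlier ones. Suppose that the arrival has class $c$ and service times $\xi_i$. Its tasks are completed at the set $K$ of the $k_c$ stations in $S_c$ with the smallest values of $w_i+\xi_i$. Ties have probability zero.

For $i\in S_c$, let $D_i$ be the $k_c$th smallest of the values $w_l+\xi_l$, $l\in S_c\setminus\{i\}$, with $D_i:=\infty$ if $k_c=|S_c|$. Put $T_i:=(D_i-w_i)^+$. Station $i$ spends time $Y_i:=\min(\xi_i,T_i)$ on the job, and $i\in K$ exactly when $\xi_i\le T_i$. Put $Y_i:=0$ for $i\notin S_c$. The next arrival sees $\bm w':=(\bm w+\bm Y-\sigma\bm e)^+$, where $\sigma$ is the interarrival time.

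Define
\[
\varphi_i(t):=\mu_i\E\min(\xi_i,t)-\PP(\xi_i\le t)=\PP(\xi_i>t)-\mu_i\E(\xi_i-t)^+,\qquad\varphi_i(\infty):=0 .
\]
Then $\varphi_i\le0$ if $\xi_i$ is NWUE, and $\varphi_i\ge0$ if it is NBUE. Given the class, $T_i$ is independent of $\xi_i$. Averaging over the class, we obtain
\begin{equation}\label{eq:budget}
\mu_i\E Y_i=\PP(i\in K)+\E[\varphi_i(T_i);\,i\in S_c].
\end{equation}

\paragraph{Part (i).} Under either hypothesis, $\mu_i\E Y_i\le\PP(i\in K)$. By the definition of $K$, the sum $\sum_{i\in K}w_i$ exceeds the sum of the $k_c$ smallest $w_i$, $i\in S_c$, by at most $\sum_{i\in S_c}\xi_i$.

Let $\langle\bm u,\bm v\rangle:=\sum_i\mu_iu_iv_i$, with norm $|\cdot|$, and let $\bm Z:=\bm Y-\sigma\bm e$. By \eqref{eq:cut} and the positivity of the $\mu_i$, there is a $\delta>0$ with $f(U)-\mu(U)/\la\le-\delta$ for all nonempty $U$. Using \eqref{eq:F},
\[
\E\langle\bm w,\bm Z\rangle\le F(\bm w)-\frac{\bm\mu\cdot\bm w}{\la}+\sum_i\frac1{\mu_i}\le-\delta\|\bm w\|+\sum_i\frac1{\mu_i}.
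\]
Moreover, for $\bm w\ne\bm 0$,
\[
|\bm w'|-|\bm w|\le|\bm w+\bm Z|-|\bm w|\le\frac{\langle\bm w,\bm Z\rangle}{|\bm w|}+\min\Big(\frac{|\bm Z|^2}{2|\bm w|},\,2|\bm Z|\Big).
\]
The variable $|\bm Z|$ is bounded by an integrable variable that does not depend on $\bm w$. So the mean of the last term tends to $0$ as $|\bm w|\to\infty$. The drift of $|\bm w|$ is therefore bounded above everywhere, and is at most a negative constant outside a bounded set. By Foster's criterion, this set is hit in finite mean time, uniformly over starting points in the set. From it, $\bm 0$ is reached in one step with probability bounded below, because $\sigma$ has unbounded support. This proves stability.

\paragraph{Part (ii).} Every job has at least $r_c(U)$ completions in $U$. So \eqref{eq:budget} gives $\sum_{i\in U}\mu_i\E Y_i\ge f(U)$ for all $\bm w$. Suppose that the system is stable. Let $\nu$ be the number of jobs in a cycle that begins with an arrival to an empty system and ends at the next such arrival. Then $\nu$ is a stopping time with finite mean, and the cycle has mean length $\E\nu/\la$. No station works for longer than the cycle, and with positive probability each works strictly less. Summing over the jobs of the cycle gives $f(U)\,\E\nu<\mu(U)\,\E\nu/\la$ for nonempty $U$.

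\paragraph{Part (iii).} With fewer than $k$ stations of positive capacity, no job departs. With exactly $k$, parts (i) and (ii) give stability precisely for $\la<\min_i\mu_i$, so maximality means that all capacities equal $1/k$.

Suppose that more than $k$ stations remain after deleting those of zero capacity, and start empty. Once $k$ stations have emptied, all jobs have departed. Hence at most $k-1$ workloads are strictly below $\|\bm w\|$. A station $i$ with $w_i=\|\bm w\|$ therefore satisfies
\[
\min_{l\ne i}\xi_l\le T_i\le\max_{l\ne i}\xi_l .
\]
Each $\varphi_i$ is continuous and positive on $(0,\infty)$. So $\E\varphi_i(T_i)\ge\delta'$ for a constant $\delta'>0$ that does not depend on $\bm w$. By \eqref{eq:budget}, $\sum_l\mu_l\E Y_l\ge k+\delta'$. The cycle argument of part (ii) shows that stability requires $\la(k+\delta')<1$, so the policy is not maximal. \qed

\subsection{Proof of Theorem~\ref{thm:undecidable}}\label{p:undecidable}

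\paragraph{The machine.} It is undecidable whether a two-counter machine $\mathcal M_0$ halts when started with zero counters \citep{Minsky}. Given $\mathcal M_0$, build a machine $\mathcal M$ with two more counters $u$ and $v$. It begins with a reset routine, which zeroes the counters of $\mathcal M_0$, transfers $v$ to $u$, adds $1$ to $u$, and jumps to the first instruction of $\mathcal M_0$. Before each instruction of $\mathcal M_0$, it jumps to the reset routine if $u=0$, and otherwise moves one unit from $u$ to $v$.

Each reset raises the budget $u+v$ by one. So if $\mathcal M_0$ halts, then $\mathcal M$ halts from every configuration. If $\mathcal M_0$ does not halt, then $\mathcal M$ runs forever from its initial configuration.

Number the instructions of $\mathcal M$ as $0,\dots,m-1$, with $0$ initial. Each either halts or, depending on which counters are zero, selects the next instruction and changes at most one counter by $\pm1$, keeping it nonnegative.

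\paragraph{The simulation.} Name the stations $0,s,w,y,z,a_1,\dots,a_4,b_1,\dots,b_4$. In state $\bm q$, let counter $h$ have the value $q_{b_h}-q_{a_h}$. Let $I:=(q_s-q_y)\bmod m$ and $I':=(q_s-q_z)\bmod m$. Let the \emph{phase} be the parity of $q_s-q_w$ plus the sum of the counters. The \emph{move} of $\bm q$ is the station defined as follows.
\begin{itemize}
\item If a counter is negative, or if the phase is odd and instruction $I$ halts, there is no move.
\item Otherwise, in an even phase, the move is $y$ if $I\ne I'$, and $w$ if $I=I'$.
\item Otherwise, in an odd phase, the move is $z$ if $I'$ differs from the successor selected by instruction $I$. If they agree, the move is $a_h$, $b_h$ or $w$, according as the instruction increments counter $h$, decrements it, or changes no counter.
\end{itemize}
The move is unaffected by arrivals and by $q_0$. Completing tasks at the successive moves simulates $\mathcal M$: an odd phase writes the successor into $I'$ and executes the instruction, and an even phase copies $I'$ into $I$. Any $2m$ consecutive moves include $w$. If all queues are equal, the move is $w$ and the simulation starts from the initial configuration.

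\paragraph{The policy.} Put $\zeta:=1/(100m)$. Call $\bm q$ \emph{running} if $q_0>q_w$ or all queues are equal. In a running state, give $1-\zeta$ to the move and $\zeta$ to station $0$; if there is no move, give everything to station $0$. In any other state, give everything to a longest queue, breaking ties in a fixed order with station $0$ first.

This policy is tabular with modulus $2m$, and its table is computable from $\mathcal M_0$. It is clearing, since in every nonempty state some nonempty queue has positive capacity.

\paragraph{If $\mathcal M_0$ halts.} From any state, the simulation can make only finitely many moves before it stops or the system reaches $q_0\le q_w$. In non-running states, the policy preserves $q_0\le q_w$ and does not increase the spread $\max_iq_i-\min_iq_i$. So every later simulation starts from equal queues. The spread is therefore bounded on the set of states reachable from any given state.

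Outside a finite part of this set, all queues are nonempty and $\sum_iq_i$ has drift $13\la-1=\rho-1$. By Foster's criterion and the clearing property, the policy is stable for every $\rho<1$.

\paragraph{If $\mathcal M_0$ does not halt.} Let $\la=1/26$, so that $\rho=1/2$. Consider an auxiliary system that starts empty and applies the rule for running states forever. Let $D(t)$ count its completed moves. The station of the current move has completed at most $D(t)$ tasks, so it is nonempty whenever more than $D(t)$ jobs have arrived. Hence $D$ dominates the departure process of an $M/M/1$ queue with rates $\la$ and $1-\zeta$, and $\liminf D(t)/t\ge\la$. The number $D_w(t)$ of completions at $w$ thus satisfies
\[
\liminf_{t\to\infty}\frac{D_w(t)}t\ge\frac1{52m}>\zeta\quad\text{w.p.1.}
\]
Completions at station $0$ are bounded by a Poisson process $\Pi$ of rate $\zeta$ that is independent of $D_w$. With positive probability, $\Pi$ has no point before the first move and $\Pi(t)<D_w(t)$ at all later times. On this event the true system coincides with the auxiliary one, and $q_0>q_w$ forever after the first move. So the empty state is transient.

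The policy is thus maximal exactly when $\mathcal M_0$ halts. \qed

\end{document}
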